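\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbb V}
\newcommand{\bD}{\mathbb D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}

\title{Optimal convergence rates for learning Koopman matrices\\ of strange attractors from a single orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the Galerkin matrices of the Koopman operator can be learned from one orbit of an unknown $C^r$ system with a uniformly hyperbolic attractor. On such attractors, the squared error of extended dynamic mode decomposition (EDMD) typically decays only linearly in the orbit length. We construct an estimator whose error is bounded by an explicit box-counting functional of the SRB measure. For smooth attractors with at least two unstable directions and typical observables, we prove that no estimator has a better exponent, unless the rate is already quadratic. In particular, superlinear convergence is attainable if the Kaplan--Yorke dimension is below $2r(r-1)$, and impossible if the Hausdorff dimension of the measure reaches this value. If the box dimension is below the threshold, the optimal exponent is determined by a R\'enyi dimension.
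\end{abstract}

\section{Introduction}
Extended dynamic mode decomposition (EDMD; \cite{WKR}) builds a linear model of a nonlinear system by estimating a Galerkin compression of its Koopman operator. Often the only available data is one long orbit on a chaotic attractor. The entries of the Galerkin matrices are then long-time averages, and the length $m$ of the orbit limits the accuracy of the model.

Consistency of EDMD was shown in \cite{KM}, and finite-data bounds for stochastic systems in \cite{NPPSW}. Philipp et al.\ \cite{PSB} found exact formulae for the variances of the empirical matrices. For invertible deterministic systems they deduced error probabilities of order $m^{-\alpha}\eps^{-2}$ with a \emph{superlinear} exponent $\alpha\in(1,2]$, provided that certain spectral measures are thin near~$1$. On hyperbolic attractors, the central limit theorem excludes this for typical dictionaries, see Remark~\ref{r:edmd}. Weighted averages accelerate EDMD for quasiperiodic motion, but no gain is observed for chaos \cite{BBC}. The superpolynomial rates in \cite{FMBB} concern i.i.d.\ samples from a known measure, and that work raises the question which systems admit improved rates under other sampling schemes. Conditions under which a learned model reproduces the invariant statistics are given in \cite{PYC,LO}. These results leave open whether one orbit on a strange attractor contains enough information for superlinear convergence, and what the best rate is.

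In this work, we answer both questions for uniformly hyperbolic attractors. The invariant measure may be singular and multifractal, and we assume neither conformality nor bunching. There are three main results.
\begin{enumerate}
\item[(1)] We construct an estimator which adapts to the unknown invariant measure, and bound its error by a box-counting functional of that measure.
\item[(2)] We prove a lower bound with the same exponent for all estimators, near every smooth attractor with at least two unstable directions for which this exponent is below two.
\item[(3)] We express the exponent by fractal dimensions and locate the threshold for superlinear convergence at dimension $2r(r-1)$.
\end{enumerate}

Several ingredients have a history. Correcting a surrogate by an average of residuals is classical in integration against a known measure \cite{Bak,OGC} and in semiparametric statistics \cite{DML}. The use of a surrogate's Poisson equation goes back to work on Markov chains \cite{Sch,HG}. Our holonomy estimates are local versions of estimates from linear response theory \cite{Rue,GL}. The lower bound uses Le Cam's method with two priors \cite{Tsy}, and a rescaling idea of Yomdin \cite{Yom} in a form close to Burguet's bounded curves \cite{Bur}.

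\medskip\noindent\textbf{Notation}: We write $\mu(f)=\int f\,d\mu$. The letters $A$ and $c$ denote large and small positive constants which do not depend on $m$ and may change from line to line, and $a\lesssim b$ means $a\le Ab$. Throughout, $m$ is large and $n:=\lceil\log^2m\rceil$. We write $a\preceq b$ or $a=\wt O(b)$ if $|a|\le An^Ab$. A quantity is \emph{negligible} if it is $O(m^{-j})$ for every $j$. Product spaces carry the supremum distance, and $\|F\|_{\rm Lip}$ is the sum of the supremum norm and the Lipschitz constant.

\section{EDMD: Learning chaotic dynamics from one orbit}
Let $\cX=\R^d/\mathbb Z^d$ and let $r\ge2$ be an integer. Let $T_0:\cX\to\cX$ be a $C^r$ map which is a diffeomorphism near a topologically mixing hyperbolic attractor of unstable dimension $d_u\ge1$. After rescaling, this covers attractors in $\R^d$. For any $A_0>0$ and sufficiently small $\kappa>0$, every map in
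\[
\cT:=\{T\in C^r:\ \|T-T_0\|_{C^1}\le\kappa,\ \|T-T_0\|_{C^r}\le A_0\}
\]
has a nearby attractor $\Lambda_T$ with Sinai--Ruelle--Bowen (SRB) measure $\mu=\mu_T$.

\paragraph{The Koopman operator and EDMD.}
The Koopman operator $K\psi=\psi\circ T$ is unitary on $L^2(\mu)$. Let $\Psi=(\psi_1,\dots,\psi_N)^\top$ be a dictionary of $\mu$-linearly independent $C^r$ functions with span $\bV$. The compression of $K$ to $\bV$ has the matrix
\[
K_\bV=C^{-1}C_+,\qquad C=\mu(\Psi\Psi^\top),\qquad C_+=\mu\big(\Psi\,(\Psi\circ T)^\top\big).
\]
The EDMD estimator $\wh K_m$ replaces both integrals by time averages.

\paragraph{Ergodic sampling.}
As in \cite{PSB}, the data is $x_0,\dots,x_m$ with $x_0\sim\mu_T$ and $x_{i+1}=Tx_i$. An \emph{estimator} is any measurable, possibly randomized function of the data. It may depend on $\cT$ and $\Psi$, but $T$ is unknown.

\begin{rem}\label{r:edmd}
Suppose $\psi_1=1$ and let $\bar\Psi=\mu(\Psi)$. The first row of $CK_\bV=C_+$ reads $\bar\Psi^\top K_\bV=\bar\Psi^\top$. The compression is a contraction whose fixed vectors are fixed by $K$, so its eigenvalue $1$ is algebraically simple by ergodicity. Hence $\bar\Psi$ is a locally Lipschitz function of $K_\bV$. The time average of $\Psi$ satisfies the same equation with $\wh K_m$, up to $O(1/m)$. By the central limit theorem \cite{Bow}, $\|\wh K_m-K_\bV\|_F$ is therefore not $o(m^{-1/2})$ in probability, unless every $\psi_j$ is cohomologous to a constant.
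\end{rem}

\section{Optimal learning from ergodic data}
This section introduces the quantity which governs the error and summarizes the results. For dyadic $h\le1$, let $\cQ_h$ be the partition of $\cX$ into cubes of side $h$, and put
\[
\cN_m(h):=\sum_{Q\in\cQ_h}\min\{1,m\mu_T(Q)\}.
\]
Up to a constant factor, this is the expected number of cubes occupied by $m$ independent samples from $\mu_T$. Note that $\cN_m(h)\le\cN_m(h/2)\le2^d\cN_m(h)$. We define
\begin{equation}\label{e:V}
V_m(T):=\max_h\ \min\Big\{\cN_m(h)^{1/2},\ h^{r-1}\cN_m(h)^{\frac{r+1}{2r}}\Big\},\qquad
\alpha_*(T):=2-2\limsup_{m\to\infty}\frac{\log V_m(T)}{\log m}.
\end{equation}
Since $1\le\cN_m(h)\le m$, the maximum is attained at some $h\ge1/m$, and $1\le V_m\le\sqrt m$. Thus $\alpha_*\in[1,2]$.

We show that the root mean square error $V_m/m$ is attainable up to logarithms (Theorem~\ref{t:upper}) and that the exponent $\alpha_*$ cannot be improved (Theorem~\ref{t:lower}). Theorem~\ref{t:dim} evaluates it, see Table~\ref{tab}. In the last regime of the table, the linear rate of EDMD is optimal.

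\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Regime & EDMD & Exponent $\alpha_*$\\
\midrule
box dimension $\le 2r(r-1)/(r+1)$ & $1$ & $2$\\
box dimension $\le 2r(r-1)$ & $1$ & R\'enyi formula \eqref{e:renyi}\\
Kaplan--Yorke dimension $<2r(r-1)$ & $1$ & $>1$\\
Hausdorff dimension of $\mu$ $\ge2r(r-1)$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\caption{Decay exponents of the squared error for typical dictionaries.}\label{tab}
\end{table}

\section{Convergence rates and their optimality}

\paragraph{Upper bound. A corrected surrogate model.}
Each entry of $C$ and $C_+$ has the form $I=\mu(\Phi(\cdot,T\cdot))$ with $\Phi\in C^r(\cX^2)$. For a surrogate $\wh T\in\cT$, set
\[
f:=\Phi(\cdot,\wh T\cdot),\qquad u:=\sum_{i=0}^{n-1}f\circ\wh T^i .
\]
Invariance of $\mu$ gives $\mu(u\circ T-u\circ\wh T)=\mu(f)-\mu(f\circ\wh T^n)$. Since $\wh T$ mixes exponentially, up to a negligible error
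\begin{equation}\label{e:identity}
I=\mu_{\wh T}(f)+\mu\big(\Phi(\cdot,T\cdot)-f+u\circ T-u\circ\wh T\big).
\end{equation}
The last integrand can be evaluated on the data. However, $u$ oscillates rapidly, so the integrand is not small even if $\wh T$ is accurate. Mollifying $u$ at scale $\delta$ makes it $\wt O(|T-\wh T|/\delta)$, and the SRB property limits the resulting bias to $\wt O(\delta^{r-1})$. On a fractal attractor the accuracy of $\wh T$ varies strongly in space, so $\delta$ has to vary as well. The estimator is defined in three steps.

\emph{Step 1 (surrogate).} For $i\le m/3$, add to $x_i$ an independent uniform vector in $[-m^{-2r},m^{-2r}]^d$ and round to the grid of mesh $m^{-2r}$. Call the result $z=(z_i)$. Let $\cC$ be the set of $T'\in\cT$ with $|T'z_i-z_{i+1}|\le Am^{-2r}$ for all $i$, where $A$ is so large that always $T\in\cC$. Pick any $\wh T\in\cC$. Since $z$ takes finitely many values, all choices based on it are measurable.

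\emph{Step 2 (bandwidths).} Let $\wh\cN(h)$ be the number of cubes in $\cQ_h$ which contain one of $z_n,z_{2n},\dots$, and put
\[
\wh\delta(h):=\min\big\{h\,\wh\cN(h)^{-\frac1{2r}},\ \wh\cN(h)^{-\frac1{2r-2}}\big\}.
\]
For dyadic $\delta\in[1/m,1]$, let $h(\delta)$ be the smallest dyadic $h$ with $\wh\delta(h)\ge\delta$. Then $h(\delta)\ge\delta$ and $\wh\delta(h(\delta))\lesssim\delta$.

\emph{Step 3 (correction).} Fix a kernel in $C_c^\infty(\R^d)$ with integral one and vanishing moments of orders $1,\dots,r$. Let $u_\delta$ be the mollification of $u$ with this kernel at scale $\delta$, and $v_\delta:=u_{\delta/2}-u_\delta$. Lemma~\ref{l:cutoff} constructs from $z$ cutoffs $w_h:\cX^{n+1}\to[0,1]$, which recognize orbit segments near which $\wh T$ is accurate to order $h^r$. For $\mathbf x=(x_{i-n},\dots,x_i)$, $\hat y=\wh Tx_i$ and $y=x_{i+1}$, put
\[
g_i:=\Phi(x_i,y)-\Phi(x_i,\hat y)+u_1(y)-u_1(\hat y)+\sum_{\delta}\Big[v_\delta\big(\hat y+w_{h(\delta)}(\mathbf x)(y-\hat y)\big)-v_\delta(\hat y)\Big].
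\]
We estimate $I$ by $\mu_{\wh T}(f)$ plus the mean of $g_i$ over $2m/3\le i<m$. This defines $\wt C$, $\wt C_+$ and $\wt K_m:=\wt C^{-1}\wt C_+$, with $\wt K_m:=0$ if $\wt C$ is singular.

\begin{thm}[Upper bound]\label{t:upper}
Uniformly in $T\in\cT$,
\[
\bE\big[\|\wt C-C\|_F^2+\|\wt C_+-C_+\|_F^2\big]\le A(\log m)^A\,\frac{V_m(T)^2}{m^2}.
\]
In particular, for each $T\in\cT$ and $\alpha<\alpha_*(T)$ there is a constant $A_T$ such that
\[
\bP\big(\|\wt K_m-K_\bV\|_F>\eps\big)\le\frac{A_T}{m^\alpha\eps^2},\qquad\eps\in(0,1).
\]
\end{thm}

\paragraph{Lower bound. No estimator is faster.}
A lower bound has to involve a family of systems. Since dimensions can jump under perturbation, we admit only systems which are close to $T_0$ and essentially no harder in the sense of Theorem~\ref{t:upper}:
\[
\cT_m(\eps):=\big\{T\in\cT:\ \|T-T_0\|_{C^r}\le\eps,\ V_m(T)\le m^\eps V_m(T_0)\big\}.
\]
A subset of $C^\infty(\cX)$ is \emph{prevalent} \cite{HSY} if there is a random function with compactly supported law whose sum with any fixed $\psi_0\in C^\infty(\cX)$ lies in the subset almost surely.

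\begin{thm}[Lower bound]\label{t:lower}
Let $T_0\in C^\infty$, $d_u\ge2$ and $\alpha_*:=\alpha_*(T_0)<2$. For a prevalent set of $\psi\in C^\infty(\cX)$ and every $\eps>0$,
\[
\limsup_{m\to\infty}\ \inf_{\wh I}\ \sup_{T\in\cT_m(\eps)}\bP_T\big(|\wh I-\mu_T(\psi)|\ge m^{-\alpha_*/2-\eps}\big)\ge\tfrac12,
\]
where the infimum runs over all estimators. The same holds for estimating $K_\bV$ in the Frobenius norm, for every $\mu_{T_0}$-linearly independent dictionary which contains $1$ and $\psi$.
\end{thm}

The proof hides a rapidly oscillating perturbation of $T_0$, which shifts $\mu_T(\psi)$, behind a larger and smoother random perturbation, which hardly affects $\mu_T(\psi)$. Both are placed on the cubes that dominate \eqref{e:V}. In general, these cubes carry only a tiny part of the mass.

\paragraph{The exponent in terms of dimensions.}
Let $\lambda_1\ge\dots\ge\lambda_d$ be the Lyapunov exponents of $\mu$, and let $j$ be maximal with $\lambda_1+\dots+\lambda_j\ge0$. The Kaplan--Yorke dimension is $D_{\rm KY}=j+(\lambda_1+\dots+\lambda_j)/|\lambda_{j+1}|$, or $d$ if $j=d$. The R\'enyi dimensions are $D_q=\tau(q)/(1-q)$, where
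\[
\tau(q):=\limsup_{h\to0}\frac{\log\sum_{Q\in\cQ_h}\mu(Q)^q}{\log(1/h)}.
\]

\begin{thm}[Dimension formulae]\label{t:dim}
Let $T\in\cT$, $D^*:=2r(r-1)$, $s:=D^*/(r+1)$ and $q_*:=\inf\{q\in(0,1]:\tau(q)\le s\}$.
\begin{enumerate}
\item[\rm(a)] If $D_{\rm KY}<D^*$, then $\alpha_*>1$. If $\dim_H\mu\ge D^*$, then $\alpha_*=1$.
\item[\rm(b)] We have $\alpha_*\ge2-(1+\frac1r)q_*$, with equality if the upper box dimension of $\Lambda_T$ is at most $D^*$. If $q_*>0$, this equality reads
\begin{equation}\label{e:renyi}
\alpha_*=1-\frac1r+\frac{2(r-1)}{D_{q_*}},\qquad\text{where}\quad(1-q_*)D_{q_*}=s.
\end{equation}
\end{enumerate}
\end{thm}

Part (a) is a complete dichotomy whenever $\dim_H\mu=D_{\rm KY}$. By \cite{LY,BPS}, this holds for instance if the stable bundle is one-dimensional.

\section{Examples}
For smooth $\lambda:\mathbb T^2\to(0,\frac14]$, consider the solenoid
\[
T(x,y)=\big(2x,\ \lambda(x)y+(e^{2\pi ix_1},e^{2\pi ix_2})\big),\qquad x\in\mathbb T^2,\quad y\in\mathbb C^2,\ |y|<2.
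\]
Here $d_u=2$, and the box dimension lies in $(2,3]$. In each fibre, the cylinders of generation $i$ are separated, have mass $4^{-i}$, and have diameter comparable to a product of $i$ values of $\lambda$. The usual Moran covering \cite{PW} gives $\tau(q)=2(1-q)+t$, where $P(t\log\lambda)=q\log4$ and $P$ is the pressure of the doubling map.

For $r\ge3$ we obtain $\alpha_*=2$. For $r=2$, the optimal exponent is $2-\frac32q_*$, where $P((2q_*-\frac23)\log\lambda)=q_*\log4$. For instance, $\lambda\equiv\frac1{16}$ gives $\alpha_*=1.3$.

For a product of two such solenoids, $\dim_H\mu\ge4$ and the box dimension is at most $6$. Hence no estimator converges superlinearly in the $C^2$ class, whereas $\wt K_m$ does in the $C^3$ class.

\section{Conclusion}
On uniformly hyperbolic attractors, the best convergence exponent for ergodic sampling is determined by the smoothness of the dynamics and the box counts of the SRB measure. Our lower bound does not cover $d_u=1$, and we do not determine the optimal rate when $\alpha_*=2$. The estimator shows what the data permits, and we make no claim about its computational cost. Efficient versions and extensions to nonuniformly hyperbolic systems remain open.

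\appendix
\section{Proofs of the main results}
The proofs use the classical facts (H1)--(H4) and the lemmas in Appendix~\ref{a:aux}. We write $W^u_t(x)$ for the unstable disc of radius $t$ at $x$.

\subsection{Proof of Theorem \ref{t:upper}}
Let $R:=T-\wh T$ and $E(x):=\sup_{T'\in\cC}|T'x-\wh Tx|$. The function $E$ is determined by $z$, and $|R|\le E$. We abbreviate $\cN=\cN_m$.

\begin{lem}\label{l:forecast}
Outside an event of negligible probability, determined by $z$, all dyadic $h\in[m^{-2},1]$ satisfy
\[
\wh\cN(h)\preceq\cN(h)\preceq\wh\cN(h)\qquad\text{and}\qquad\mu\{E>Ah^r\}\preceq\cN(h)/m.
\]
\end{lem}
\begin{proof}
Let $M=\lfloor m/(3n)\rfloor$. By repeated use of Lemma~\ref{l:dec} and Kantorovich duality, we can couple the data with independent $\xi_1,\dots,\xi_M\sim\mu$ such that $\max_j|x_{jn}-\xi_j|\le m^{-2r}$ outside a negligible event. Then $E(\xi_j)\lesssim m^{-2r}$ for $j<M$, and $\wh\cN(h)$ is comparable to the number of cubes occupied by the $\xi_j$. This number is a sum of negatively associated indicators with mean between $c\,\cN(h)/n$ and $\cN(h)$. Chernoff's bound gives the first claim.

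On $Q\in\cQ_h$, each component of each $T'-\wh T$, $T'\in\cC$, is within $O(h^r)$ of a Taylor polynomial of degree less than $r$. These polynomials are $O(h^r)$ at all $\xi_j\in Q$, $j<M$. By nearly maximizing a determinant, we find boundedly many of them, $P_1,\dots,P_l$, of which all others are combinations with coefficients in $[-2,2]$. Hence $Q\cap\{E>Ah^r\}$ is covered by $l$ sets $Q\cap\{|P_i|>A'h^r\}$ which contain none of these sample points.

Sets of this form have bounded VC dimension. By the $\eps$-net theorem \cite{HW}, the probability that the sample misses one of measure greater than $t$ is at most $M^Ae^{-ctM}$. This is negligible for $t=n/M$. Thus $\mu\{E>Ah^r\}\le\sum_Q\min\{\mu(Q),ln/M\}\preceq\cN(h)/m$.
\end{proof}

The cutoffs must be smooth along the unstable manifolds of the unknown map $T$. We achieve this by comparing the observed past with all unstable discs that are compatible with the data. For $x\in\Lambda_T$, write $w_h(x):=w_h(T^{-n}x,\dots,x)$.

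\begin{lem}\label{l:cutoff}
For dyadic $h\in[1/m,1]$ there are functions $w_h:\cX^{n+1}\to[0,1]$, determined by $z$, with $\|w_h\|_{\rm Lip}\le m^A$ and the following properties.
\begin{enumerate}
\item[\rm(a)] If $x\in\Lambda_T$ and $w_h(x)\ne0$, then $|R(x)|\preceq h^r$.
\item[\rm(b)] For each disc $\gamma$ in {\rm(H1)}, the disc $(\wh T+w_hR)\circ\gamma$ is admissible and has $C^r$ norm $\preceq1$.
\item[\rm(c)] Outside the event of Lemma~\ref{l:forecast}, $\mu\{x:w_h\not\equiv1\text{ on }W^u_{Ah}(x)\}\preceq\cN(h)/m$.
\end{enumerate}
\end{lem}
\begin{proof}
If $h>n^{-A_1}$, with $A_1$ chosen below, take $w_h\equiv1$. Otherwise put $H=n^2h$ and $\sigma=H^r$. Fix finitely many charts with linear projections $\Pi$ onto $\R^{d_u}$ which are uniformly injective on the unstable cones over the chart.

A \emph{tube} consists of such a $\Pi$, a point $t_0\in h\mathbb Z^{d_u}$, and a map $\Gamma=(\Gamma_{-n},\dots,\Gamma_0):B(t_0,H)\to\cX^{n+1}$ with the following properties for some $T'\in\cC$: the map $\Gamma_0$ parametrizes a piece of an unstable manifold of $T'$, $\Pi\circ\Gamma_0=\id$, $\Gamma_i=(T')^i\circ\Gamma_0$, and $E\circ\Gamma_i\le\sigma$ for all $i$. The $\Gamma_i$ are uniformly $C^r$, hence within $O(\sigma)$ of their Taylor polynomials. So we can select a net of at most $m^{An}$ tubes such that every tube is within $O(\sigma)$ of a selected one with the same $\Pi$ and $t_0$.

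Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\mathbf x=(x_{-n},\dots,x_0)$ set
\[
F_\Gamma=\sum_i\frac{|x_i-\Gamma_i(\Pi x_0)|^2}{\sigma^2}+\frac{|\Pi x_0-t_0|^2}{h^2},\qquad
\Sigma=\sum_\Gamma e^{-F_\Gamma}\chi(F_\Gamma/n^3),\qquad w_h=\chi\big(-n^{-2}\log\Sigma\big).
\]
The sum runs over the net, and $F_\Gamma=\infty$ where it is undefined. The Lipschitz bound follows directly from these formulae.

Suppose $F_\Gamma\le2n^3$ at the past of some $x\in\Lambda_T$. Let $\Gamma'$ be formed over $B(t_0,H)$ in the same way from the true unstable manifold of $x$, and let $\Delta_i=\Gamma_i'-\Gamma_i$. A priori $|\Delta_i|\lesssim H$. Since $|T-T'|\le2\sigma$ on $\Gamma_i$, at every point of $B(t_0,H)$ we have
\[
\Delta_{i+1}=DT(\Gamma_i')\Delta_i+O(H|\Delta_i|+\sigma).
\]
Moreover $|\Delta_{-n}|\preceq\sigma$, because this holds at $\Pi x$ and both discs at time $-n$ have negligible diameter. As $\Pi\Delta_0=0$, the unstable component of $\Delta_0$ is bounded by a multiple of its stable component. Solving for the stable components forwards and the unstable ones backwards gives $\max_i|\Delta_i|\preceq\sigma$ on the whole ball. Since $E$ is Lipschitz, also $|R\circ\Gamma_0'|\preceq\sigma$, which proves (a).

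Interpolation with the $C^r$ bounds shows that the derivatives of order $j\le r$ of $\Delta_i$ and $R\circ\Gamma_0'$ are $\wt O(h^{r-j})$. Hence the $j$-th derivatives of $F_\Gamma$ along the unstable manifold are $\wt O(h^{-j})$. Those of $\Sigma$ are therefore $\preceq h^{-j}(\Sigma+m^{An}e^{-n^3})$. On the support of $w_h$ we have $\Sigma\ge e^{-2n^2}$, so the $j$-th derivatives of $w_h$ are $\wt O(h^{-j})$. Thus $\|(w_hR)\circ\gamma\|_{C^j}\preceq h^{r-j}$ for $j\le r$, with constants independent of $A_1$. For large $A_1$ the $C^1$ norm is small, and (b) follows.

If $E\le\sigma$ on $W^u_{AH}(T^{-i}x)$ for $0\le i\le n$, then the true unstable manifold defines a tube at every point of $W^u_{Ah}(x)$. Some $F_\Gamma$ is then $O(n)$ at each such point, so $w_h=1$ there. By invariance, (c) follows if the set of $x$ with $\sup_{W^u_{AH}(x)}E>\sigma$ has measure $\preceq\cN(h)/m$. For such $x$, a component of some $T'-\wh T$ exceeds $c\sigma$ in modulus at a point $y\in W^u_{AH}(x)$. By Taylor's theorem and equivalence of norms on polynomials, it exceeds $c'\sigma>Ah^r$ on a fixed fraction of $W^u_h(y)$. Hence $\{E>Ah^r\}$ fills a fraction at least $cn^{-2d}$ of $W^u_{2AH}(x)$. Fubini's theorem on the discs of (H1) and Lemma~\ref{l:forecast} give the required bound.
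\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
We have $g_i=G_z(x_{i-n})$ for a function $G_z$ with $|G_z|\preceq1$ and $\|G_z\|_{\rm Lip}\le A^n$. In particular, the exceptional event of Lemma~\ref{l:forecast} contributes negligibly. We work outside it in the first two steps.

\emph{Bias.} By \eqref{e:identity} and telescoping, $I-\mu_{\wh T}(f)-\mu(G_z)$ equals, up to a negligible error,
\[
\sum_\delta\mu\big(v_\delta\circ T-v_\delta\circ(\wh T+w_{h(\delta)}R)\big)+\mu\big((u-u_{\delta_0})\circ T-(u-u_{\delta_0})\circ\wh T\big),
\]
where $\delta_0\le1/m$. By Lemma~\ref{l:smooth}, the last term is $\wt O(m^{1-r})$. By Lemmas~\ref{l:smooth} and~\ref{l:cutoff}, the term with index $\delta$ and $h=h(\delta)$ is
\[
\preceq\delta^{r-1}\frac{\cN(h)}m\preceq\frac{\wh\delta(h)^{r-1}\wh\cN(h)}m=\frac1m\min\big\{h^{r-1}\wh\cN(h)^{\frac{r+1}{2r}},\wh\cN(h)^{1/2}\big\}\preceq\frac{V_m}m .
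\]

\emph{Size of the correction.} Let $x_i\in\Lambda_T$ and let $|R(x_i)|$ be comparable to $h^r$, $h\ge m^{-2}$. By Lemma~\ref{l:cutoff}(a), only those $\delta$ with $h\preceq h(\delta)$ contribute to $g_i$. They satisfy $\wh\delta(h)\preceq\delta$, since $\wh\delta$ is increasing and doubling. As $|v_\delta|\preceq1$ and $|\nabla v_\delta|\preceq1/\delta$, we get
\[
|g_i|\preceq\min\{1,h^r/\wh\delta(h)\}=\min\big\{1,h^{r-1}\wh\cN(h)^{\frac1{2r}}\big\}.
\]
Such points have measure $\preceq\cN(h)/m$ by Lemma~\ref{l:forecast}. Where $|R|\lesssim m^{-2r}$, we have $|g_i|\preceq m^{1-2r}$. Summing over dyadic $h$ gives $\mu(G_z^2)\preceq V_m^2/m$.

\emph{Variance.} The conditional law of $z$ depends on the first third of the orbit with Lipschitz constant at most $m^A$ in total variation. After averaging over $z$, we may therefore apply Lemma~\ref{l:dec} with gap at least $n^2$. For $\bar g_i=g_i-\mu(G_z)$, it shows that $\bE[\bar g_i\bar g_j]$ is negligible if $|i-j|\ge n^2$, and that $\bE[\bar g_i^2]\le\bE[\mu(G_z^2)]$ up to a negligible error. By the Cauchy--Schwarz inequality, the mean of the $\bar g_i$ has second moment $\preceq V_m^2/m^2$.

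This proves the first claim. The second follows from Markov's inequality, since $(C,C_+)\mapsto C^{-1}C_+$ is locally Lipschitz.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}
Write $\mu_0=\mu_{T_0}$, $V_m=V_m(T_0)$ and $\beta=1-\alpha_*/2>0$. Fix $\eps'>0$, small in terms of $\eps,\beta,d,r$ and $T_0$, and put $\omega=m^{\eps'}$. Constants may depend on $\eps'$, but exponents of $\omega$ do not. Let $m\to\infty$ along a sequence with $V_m\ge m^\beta/\omega$. Let $h$ attain the maximum in \eqref{e:V}, and let $\cN=\cN_m(h)$. Since $V_m^2\le\cN\le h^{-d}$, we have $1/m\le h\le m^{-\beta/d}$. We prove the lower bound for a suitable orbit length $k\le m$.

\paragraph{Step 1. Cubes and scales.}
Cubes in $\cQ_h$ of mass below $m^{-d-2}$ contribute at most $1/m$ to $\cN$. From any other cube, move to a cube within distance $nh$ of more than twice the mass, as long as this is possible. This stops after $O(\log m)$ moves, so each terminal cube is reached from $\wt O(1)$ cubes. We sort the terminal cubes by dyadic mass and thin them out. This yields $q>0$ and a family $\cG$ of $G$ cubes, at mutual distance at least $nh$, with
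\[
q\le\mu_0(Q)<2q\quad(Q\in\cG),\qquad\cN\preceq G\min\{1,mq\}\le\cN,
\]
such that every cube within distance $nh$ of $\cG$ has mass at most $4q$. Set $p=Gq$ and $k=\lfloor\min\{m,1/q\}/\omega\rfloor$. Since $V_m^2\le\cN\preceq G\le1/q$, we obtain
\begin{equation}\label{e:k}
m^\beta\le k\le m,\qquad kq\le1/\omega,\qquad\cN/\omega\preceq kp\le\cN/\omega .
\end{equation}
With $b=2d+3$, define
\[
\delta=\omega^{-3b}\min\big\{h\,\cN^{-\frac1{2r}},\cN^{-\frac1{2r-2}}\big\},\qquad\eta=\omega^{-b}\delta,\qquad a=\delta^r\cN^{1/2}.
\]
Then
\begin{equation}\label{e:scales}
\delta\le\omega^{-3b}h,\qquad a\le\omega^{-3b}\min\{h^r,\delta\},\qquad\delta^{r-1}\cN=\omega^{-3b(r-1)}V_m .
\end{equation}

\paragraph{Step 2. A perturbation with large response.}
For a function $f$, write $u^f=\sum_{i<n}f\circ T_0^i$.

\begin{lem}\label{l:signal}
There are a smooth vector field $Y$, supported in $\bigcup_{Q\in\cG}2Q$ and with $\|Y\|_{C^j}\lesssim\delta^{1-j}$ for each $j$, and a real Fourier mode $f$ of frequency at most $n^3$, such that $\omega^{-2d}p\preceq\mu_0(\nabla u^f_\eta\cdot Y)$.
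\end{lem}
\begin{proof}
Divide the cubes of $\cG$ into dyadic cubes $P$ of side $L$ comparable to $\omega^2\delta$. Let $P^*$ be the dilation of $P$ by a large constant. The cubes with $\mu_0(P^*)>n\mu_0(P)$ have total mass $O(p/n)$. From the others, we select a family of total mass at least $cp$ with disjoint dilations. Fix a selected $P$ of positive mass, and choose $x\in P\cap\Lambda_{T_0}$ with $\mu_0(B(x,\delta))\ge c\,\omega^{-2d}\mu_0(P)$. Let $\gamma$ parametrize the local unstable manifold of $x$ as a graph over $E^u(x)$.

\emph{Expansion without distortion.} Fix a large integer $\nu$, and let $A_2\ge2$ bound $\|DT_0^{\pm1}\|$. We construct nested cubes in $E^u(x)$, starting with the cube of side $L$ at the origin. Let $\mathsf g_i$ be $T_0^i\circ\gamma$ on the $i$-th cube, rescaled to the unit cube, and $d_i=\|D\mathsf g_i\|_\infty$. We maintain the inequality $\|D^\nu\mathsf g_i\|_\infty\le d_i$, which holds for $i=0$. By interpolation, it implies that all derivatives of orders $1,\dots,\nu$ are $O(d_i)$. So if $d_i\le c_\nu$, with $c_\nu$ small, then
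\[
\|D^\nu(T_0\circ\mathsf g_i)\|_\infty\le A_2d_i+O(d_i^2)\le2A_2d_i .
\]
At a maximum point of $|D\mathsf g_i|$ we have $|D(T_0\circ\mathsf g_i)|\ge d_i/A_2$. Passing to a subcube which contains this point and has side ratio $(2A_2^2)^{-1/(\nu-1)}$ therefore restores the inequality.

For large $\nu$, the uniform expansion of $E^u$ outweighs this shrinking. Hence $d_i>c_\nu$ occurs for a first time $i\le A\log m$, with $A$ independent of $\nu$. We fix $\nu$ so large that the side of the cube at that time is at least $L/\omega$. Now $c\le\|D\mathsf g_i\|_\infty\lesssim1$ and $\|D^2\mathsf g_i\|_\infty\lesssim1$, so $\mathsf g_i$ is bi-Lipschitz on a segment of length $c$ at distance $c$ from the boundary. This gives $s_1,\dots,s_{3n}\in E^u(x)$, $|s_l|\lesssim L$, for which the balls $B_l=B(T_0^i\gamma(s_l),c/n)$ are disjoint.

\emph{Choice of the mode.} Let $\varphi\ge0$ be smooth, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put $\varphi_l=\varphi((\cdot-x-s_l)/\delta)$, with $s_0=0$. Note that $|\gamma(s_l)-x-s_l|\lesssim L^2\le\delta$. For $l\ge1$, every point of $\operatorname{supp}\varphi_l$ is joined by a stable curve of length $O(\delta)$ to some $\gamma(s)$ with $|s-s_l|\lesssim\delta$. So $T_0^i$ maps this support to within $O(1/\omega)$ of the centre of $B_l$. We will see below that $\mu_0(\varphi_l)>0$. The measures
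\[
\mathfrak m_l:=\frac1{\mu_0(\varphi_l)}\sum_{j<n}(T_0^j)_*(\varphi_l\mu_0)
\]
thus have mass $n$ and satisfy $\mathfrak m_l(\frac12B_l)\ge1$. For some $l$ we have $\mathfrak m_1(B_l)\le\frac13$. A smooth bump function on $B_l$ then has integral at least $\frac23$ against $\mathfrak m_l-\mathfrak m_1$. Its Fourier coefficients have bounded $\ell^1$ norm, to which the frequencies above $n^3$ contribute $O(n^{-2})$. Hence $|\mathfrak m_l(f)-\mathfrak m_1(f)|\ge c$ for a mode $f$ of frequency at most $n^3$.

\emph{The vector field.} With $v=s_l-s_1$, let $Y_P(y)=v\int_0^1\varphi_1(y-tv)\,dt$. Then $\|Y_P\|_{C^j}\lesssim\delta^{1-j}$ and $\operatorname{div}Y_P=\varphi_1-\varphi_l$. In $P^*$, the discs of (H1) are graphs over $E^u(x)$ of slope $O(L^\vartheta)$, where $\vartheta$ is the H\"older exponent of $E^u$, and they carry Lipschitz densities. Replace each of them by a plane parallel to $E^u(x)$ with constant density. This gives a measure $\mu^\flat$, invariant under translations along $E^u(x)$, such that for $F$ supported in $\frac12P^*$,
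\[
|\mu_0(F)-\mu^\flat(F)|\lesssim\big(L\|F\|_\infty+L^{1+\vartheta}\|DF\|_\infty\big)\mu_0(P^*).
\]
Both $F=\varphi_l-\varphi_0$ and $F=\operatorname{div}(u^f_\eta Y_P)$ satisfy $\mu^\flat(F)=0$. In both cases the right-hand side is $\preceq L^\vartheta\omega^{2+2b}\mu_0(P)\le\omega^{-b}\mu_0(P)$, as $\eps'$ is small. In particular, all $\mu_0(\varphi_l)$ are positive. By Lemma~\ref{l:smooth}, also $\mu_0((u^f-u^f_\eta)\varphi_l)\preceq\omega^{-b}\mu_0(P)$. Therefore
\[
\mu_0(\nabla u^f_\eta\cdot Y_P)=\mu_0(\varphi_0)\big(\mathfrak m_l(f)-\mathfrak m_1(f)\big)+\wt O(\omega^{-b}\mu_0(P)),
\]
which has modulus at least $c\,\omega^{-2d}\mu_0(P)$. There are only $\wt O(1)$ modes. We keep the cubes belonging to the mode with the largest total mass, and add their fields $Y_P$ with suitable signs.
\end{proof}

The functional $\ell(\psi):=\mu_0(\nabla u^\psi_\eta\cdot Y)$ is linear. Let $\psi=\psi_0+\sum_fe^{-\log^2(2+|\xi_f|)}U_ff$, where $f$ runs over the real Fourier modes, $\xi_f$ is the frequency, and the $U_f$ are independent and uniform on $[-1,1]$. The series converges in $C^\infty$, and the weight of the mode from Lemma~\ref{l:signal} is $m^{-o(1)}$. Conditioning on the other coefficients shows that
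\begin{equation}\label{e:ell}
|\ell(\psi)|\ge\omega^{-2d-1}p
\end{equation}
with probability tending to one. So almost surely \eqref{e:ell} holds for infinitely many $m$ in our sequence, simultaneously for countably many values $\eps'\to0$. This defines the prevalent set. We fix such a $\psi$, keep only these $m$, and write $u=u^\psi$.

\paragraph{Step 3. Two priors.}
For $Q\in\cG$ with centre $x_Q$, let $\chi_Q$ be a cutoff at scale $h$ which equals $1$ on $2Q$ and is supported in $3Q$. With $J=\lceil2/\eps'\rceil$ and independent standard Gaussian vectors $\zeta_{Q,\mathbf j}\in\R^d$, put
\[
Z(x)=a\sum_{Q\in\cG}\ \sum_{|\mathbf j|\le J}\zeta_{Q,\mathbf j}\,\chi_Q(x)\Big(\frac{x-x_Q}h\Big)^{\mathbf j},\qquad S=\omega^{-1}\delta^{r-1}Y .
\]
Let $X=Z$ under hypothesis $0$ and $X=Z+S$ under hypothesis $1$. Write $T_X=(\id+X)\circ T_0$ and $\mu_X=\mu_{T_X}$.

Outside a negligible event, $\max|\zeta_{Q,\mathbf j}|\le n$. We assume this whenever we use hyperbolicity of $T_X$. Then $\|X\|_{C^r}\to0$ by \eqref{e:scales}. Apply Lemma~\ref{l:resp}(b) to a smooth function comparable to $e^{-\operatorname{dist}(\cdot,Q)/h}$. For each fixed $A$, this gives
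\begin{equation}\label{e:mass}
\mu_X(B(x_Q,Ah))\lesssim q,\qquad Q\in\cG .
\end{equation}
By invariance, the $h$-neighbourhood of $T_0^{-1}(\bigcup_Q3Q)$ has $\mu_X$-measure $O(p)$. All perturbations of $T_0$ considered here are supported in this set.

\paragraph{Step 4. The averages are separated.}
Let $F_X=u_\eta\circ T_X-u_\eta\circ T_0$. The argument for \eqref{e:identity} and Lemma~\ref{l:smooth} give
\[
\mu_X(\psi)-\mu_0(\psi)=\mu_X(F_X)+\wt O(\eta^{r-1}p).
\]
Put $F_*=(\nabla u_\eta\cdot S)\circ T_0$, so that $\mu_0(F_*)=\omega^{-1}\delta^{r-1}\ell(\psi)$. We have
\[
\mu_{Z+S}(F_{Z+S})-\mu_Z(F_Z)-\mu_0(F_*)=\mu_{Z+S}(F_{Z+S}-F_Z-F_*)+(\mu_{Z+S}-\mu_Z)(F_Z)+(\mu_{Z+S}-\mu_0)(F_*).
\]
Each term on the right is $\wt O(a\delta^rp/\eta^2)$. For the first, this is Taylor's theorem with $\|u_\eta\|_{C^2}\preceq\eta^{-2}$. For the other two, we use Lemma~\ref{l:resp}(a) and, for $j=0,1$, the bounds
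\[
\|F_Z\|_{C^j}\preceq a\eta^{-1-j},\qquad\|F_*\|_{C^j}\preceq\delta^r\eta^{-1-j},\qquad\|S\|_{C^j}\lesssim\delta^{r-j},\qquad\|Z+S\|_{C^j}\preceq a\delta^{-j}.
\]
Since $a\delta/\eta^2\le\omega^{-b}$ by \eqref{e:scales}, we conclude that
\begin{equation}\label{e:sep}
\mu_{Z+S}(\psi)-\mu_Z(\psi)=\omega^{-1}\delta^{r-1}\ell(\psi)+\wt O(\omega^{-b}\delta^{r-1}p).
\end{equation}
By \eqref{e:ell}, the main term has modulus at least $\Delta:=\omega^{1-b}\delta^{r-1}p$. The error is $o(\Delta)$.

Next, Lemma~\ref{l:resp}(a) and \eqref{e:mass} show that $\zeta\mapsto\mu_Z(\psi)$ is Lipschitz in the Euclidean norm, up to a negligible additive error, with constant
\[
\preceq\frac ah\,q\sqrt G=\delta^{r-1}p\,\frac\delta h\Big(\frac\cN G\Big)^{1/2}\preceq\frac\Delta\omega .
\]
By infimal convolution, it is negligibly close to a globally defined function with this Lipschitz constant. The Gaussian Poincar\'e inequality shows that $\mu_Z(\psi)$ is within $o(\Delta)$ of a constant with probability $1-o(1)$. By \eqref{e:sep}, the two priors therefore concentrate $\mu_X(\psi)$ at two values which are at least $\Delta$ apart.

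\paragraph{Step 5. Orbits with a common initial law are indistinguishable.}
Consider the orbit $x_0',\dots,x'_{k+n}$ of $T_X$ with $x_0'\sim\mu_0$. We show that its laws under the two hypotheses have total variation distance $o(1)$.

The orbit is determined by $x_0'$ and the successive values $X(y_i)$, where $y_i=T_0x'_{i-1}$. Let $\zeta^{(i)}$ be the coefficient vector of least norm for which $Z(y_j)=S(y_j)$ for all $j\le i$, with $|\zeta^{(i)}|=\infty$ if there is none. It is known before $X(y_i)$ is observed. Let $\Pi_i$ be the orthogonal projection onto the span of the evaluation functionals at $y_1,\dots,y_i$, so that $\Pi_{i-1}\zeta^{(i)}=\zeta^{(i-1)}$. The new information at time $i$ is the standard Gaussian vector $(\Pi_i-\Pi_{i-1})\zeta$, shifted under hypothesis $1$ by $\zeta^{(i)}-\zeta^{(i-1)}$. It contributes $\frac12(|\zeta^{(i)}|^2-|\zeta^{(i-1)}|^2)$ to the relative entropy. We stop observing before $|\zeta^{(i)}|^2$ exceeds $1/\omega$. By the chain rule and Pinsker's inequality, the total variation distance is at most
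\begin{equation}\label{e:tv}
\omega^{-1/2}+\bP_0\big(|\zeta^{(k+n)}|^2>1/\omega\big).
\end{equation}

To bound the probability, fix $Z$. Let $B_Q=B(x_Q,Ah)$ and $I_Q=\{i\ge1:x_i'\in B_Q\}$. For $x\in 2B_Q$ and $t\le h$, (H1) and \eqref{e:mass} give $\mu_Z(B(x,t))\lesssim(t/h)^{d_u}q$. Since $d_u\ge2$,
\begin{equation}\label{e:energy}
\int_{2B_Q}\frac{h^2}{\max\{|x-y|,m^{-2}\}^2}\,d\mu_Z(y)\preceq q .
\end{equation}
We claim that the following hold with probability $1-o(1)$:
\begin{enumerate}
\item[(i)] all points of the orbit are at mutual distance at least $m^{-2}$;
\item[(ii)] times in the same $I_Q$ differ by more than $n$;
\item[(iii)] $|I_Q|\le J$ for all $Q$.
\end{enumerate}
By Lemma~\ref{l:ret}, (i) fails with probability $O(k^2m^{-4})$. By the same lemma, a violation of (ii) which starts before time $n^2$ has probability $O(n^3h^2)$. For later times we apply (H2) to majorants of Lipschitz norm at most $A^n$. Lemma~\ref{l:ret} and \eqref{e:mass} then give the bound $O(nkq)+o(1)=o(1)$.

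For at most $J+1$ times with gaps larger than $n$, Lemma~\ref{l:dec} allows us to replace all points but the earliest by independent samples from $\mu_Z$. We apply this to majorants of Lipschitz norm at most $m^A$, so the errors are negligible even after summing over all cubes and times. The earliest points contribute $\sum_i\bP(x_i'\in\bigcup_Q2B_Q)\lesssim n+kp$. Hence the probability that (ii) holds and (iii) fails is $O((n+kp)(kq)^J)+o(1)=o(1)$.

In the same way, let $W=\sum_Q\sum_{i\in I_Q}\prod_{j\in I_Q\setminus\{i\}}h^2|x_i'-x_j'|^{-2}$. We integrate the independent points one at a time by \eqref{e:energy}, the point with index $i$ last. This gives
\[
\bE[W;\text{(i)--(iii)}]\preceq(n+kp)\sum_{l<J}(kq)^l\preceq\cN .
\]
On (i)--(iii), we interpolate $S$ by the Lagrange formula
\[
\sum_Q\sum_{i\in I_Q}S(y_i)\,\chi_Q(x)\prod_{j\in I_Q\setminus\{i\}}\frac{\langle x-y_j,y_i-y_j\rangle}{|y_i-y_j|^2}.
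\]
Here $x_i'=(\id+Z)(y_i)$, and $\id+Z$ is $2$-bi-Lipschitz and moves points by less than $h$. So every $y_i\in3Q$ has $i\in I_Q$, and
\[
|\zeta^{(k+n)}|^2\lesssim a^{-2}\|S\|_\infty^2\,W\lesssim\omega^{-2}W/\cN .
\]
By Markov's inequality, \eqref{e:tv} tends to zero.

\paragraph{Step 6. Stationary orbits.}
The measures $\mu_X$ may be mutually singular, so a stationary initial point could itself carry information. We remove this by a random change of coordinates. Take $\phi\in C_c^\infty(\R^d)$ with $\sum_{j\in\mathbb Z^d}\phi(\cdot-j)^2=1$ and new independent standard Gaussian vectors $\zeta_j'$, indexed by $j\in\mathbb Z^d$ modulo $m^3$. Let
\[
\Theta(x)=x+m^{-A_3}\sum_j\zeta_j'\,\phi(m^3x-j),\qquad T=\Theta\circ T_X\circ\Theta^{-1}.
\]
Note that $\|T_X\|_{C^{r+1}}\le m^A$. For large $A_3$, outside a negligible event, $\Theta$ is thus a diffeomorphism which moves points by at most $m^{-2}$, and $\|T-T_0\|_{C^r}\to0$. Moreover $\mu_T=\Theta_*\mu_X$, so $\mu_T(\psi)=\mu_X(\psi)+o(\Delta)$.

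A stationary orbit of $T$ has the form $(\Theta x_i)_{i\le k}$, where $(x_i)$ is a stationary orbit of $T_X$ which is independent of $\Theta$. By Lemma~\ref{l:ret}, the $x_i$ are $m^{-2}$-separated with probability $1-o(1)$. On this event, the vectors $\Theta x_i-x_i$ are independent centred Gaussians with covariance $m^{-2A_3}$ times the identity. Once such noise is added, the probability of any measurable set is a function of the orbit with Lipschitz norm at most $m^A$. By (H2), replacing $(x_i)_{i\le k}$ by $(x'_{n+i})_{i\le k}$ changes it negligibly. By Step 5, the laws of the stationary data under the two priors have total variation distance $o(1)$.

\paragraph{Step 7. Conclusion.}
By Step 4, an estimator with error below $\Delta/3$ identifies the hypothesis with probability $1-o(1)$. Hence every estimator based on $x_0,\dots,x_k$ has error at least $\Delta/3$ with probability at least $\frac12-o(1)$, for some $T$ as above. By \eqref{e:k} and \eqref{e:scales}, $\Delta\ge\omega^{-A}V_m/k$. Thus $\Delta/3\ge k^{\beta-1-\eps}=k^{-\alpha_*/2-\eps}$ for small $\eps'$.

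It remains to check that $V_k(T)\le k^\eps V_k(T_0)$. The conjugacy changes $V_k$ by a bounded factor, so we consider $T_X$. For $h'\ge h$, Lemma~\ref{l:resp}(b), applied as in Step 3 to every cube of $\cQ_{h'}$, gives $\cN_k(h';T_X)\preceq\cN_k(h';T_0)$. Now let $1/k\le h'<h$. We have $T_X^n=T_0^n$ outside a set of $\mu_0$-measure $O(np)$. By (H2), $\mu_X$ and $\mu_0$ can therefore be coupled within distance $1/m$ outside an event of probability $\wt O(p)$. Hence
\[
\cN_k(h';T_X)\preceq\cN_k(h';T_0)+kp\le\cN_m(h';T_0)+\cN .
\]
Together, these bounds give $V_k(T_X)\preceq V_m$. On the other hand, $\cN_k(h;T_0)\ge kp$, so $V_m\preceq\omega V_k(T_0)$ by \eqref{e:k}. As $k\ge m^\beta$, it follows that $T\in\cT_k(\eps)$.

Finally, $K_\bV(T)\to K_\bV(T_0)$ along these alternatives, by (H2). By Remark~\ref{r:edmd}, an estimator of $K_\bV$ yields one of $\mu_T(\psi)$ whose error is larger by at most a constant factor. Since $\eps$ is arbitrary, this proves the last claim.\qed

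\subsection{Proof of Theorem \ref{t:dim}}
(b) Note that $h^{r-1}\cN^{(r+1)/(2r)}=(h^s\cN)^{(r+1)/(2r)}$. If $\tau(q)\le s$, then for $h\ge1/m$,
\[
\cN_m(h)\le m^q\sum_{Q\in\cQ_h}\mu(Q)^q\le m^{q+o(1)}h^{-s}.
\]
This proves the inequality.

Conversely, let $0<q<q_*$, so that $\tau(q)>s$. Cubes of mass below $h^{d/q}$ contribute at most $1$ to $\sum_Q\mu(Q)^q$, and the others fall into $O(\log(1/h))$ dyadic mass classes. So for a sequence $h\to0$ there are integers $m$ such that at least $m^qh^{-s}$ cubes have mass in $[1/m,2/m)$. Then $h^s\cN_m(h)\ge m^q$ and $m\ge h^{-s}$. If the box dimension is at most $D^*$, then $h^{r-1}\cN_m(h)^{1/(2r)}\le m^{o(1)}$. Up to a factor $m^{o(1)}$, the minimum in \eqref{e:V} is therefore its second entry, and $V_m\ge m^{q(r+1)/(2r)-o(1)}$. Finally, $\tau$ is convex and $\tau(q)\le d(1-q)$. Hence $q_*>0$ implies $\tau(q_*)=s$, which gives \eqref{e:renyi}.

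(a) Let $\dim_H\mu\ge D^*$ and $D<D^*$. On a set of positive measure, the cube $Q\in\cQ_h$ containing $x$ satisfies $\mu(Q)\le h^D$ for all small $h$. For $h$ comparable to $m^{-1/D}$, this gives $\cN_m(h)\ge cm$. Letting $D\uparrow D^*$, we obtain $V_m\ge m^{1/2-o(1)}$.

Now let $D_{\rm KY}<D^*$. It suffices to find $D<D^*$ such that, for all small $h$, at most $h^{-D}$ cubes of $\cQ_h$ carry all of the mass except $h^c$. Indeed, take $D'\in(D,D^*)$ and $h_0$ comparable to $m^{-1/D'}$. For $h\ge h_0$ we then have $\cN_m(h)\le h_0^{-D}+mh_0^c\le m^{1-c'}$. For $h\le h_0$ we have $h^{r-1}m^{(r+1)/(2r)}\le m^{1/2-c'}$.

The covering is trivial if $D_{\rm KY}=d$. Otherwise we follow \cite{DO,Led}. Let $j$ be as in the definition of $D_{\rm KY}$, and let $D_{\rm KY}<D_1<\min\{j+1,D^*\}$. Denote the singular values of $DT^l$ by $\sigma_1\ge\dots\ge\sigma_d$, and put $\varphi=A_d\,\sigma_1\cdots\sigma_j\sigma_{j+1}^{D_1-j}$ with a dimensional constant $A_d$. For large $l$ we have $\mu(\log\varphi)<-1$. Also $\sigma_{j+1}<\frac12$ on $\Lambda_T$, since $j\ge d_u$.

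For small $t$ and $y\in\Lambda_T$, the set $T^l(B(y,t)\cap\Lambda_T)$ lies in an ellipsoid with semi-axes $2t\sigma_i(y)$. So it is covered by at most $\varphi(y)\sigma_{j+1}(y)^{-D_1}$ balls of radius $t\sigma_{j+1}(y)$ centred in $\Lambda_T$. We iterate this from a fixed fine cover. In every generation, the sum over all balls of $(\text{radius})^{D_1}/\prod\varphi$ stays bounded, where the product runs over the centres of the ancestors.

Each orbit of $T^l$ follows a branch of this tree and stays close to its centres. Deviations of time averages of continuous functions from their means have exponentially small $\mu$-probability \cite{You}. Put $\chi=-\mu(\log\sigma_{j+1})>0$ and let $\eps>0$. If the initial cover is fine enough, then outside a set of measure $O(e^{-ci})$, the ball reached in generation $i$ has $\prod\varphi\le1$ and radius between $e^{-(\chi+\eps)i}$ and $e^{-(\chi-\eps)i}$. There are $O(e^{(\chi+\eps)D_1i})$ such balls. By invariance of $\mu$, they give the required covering when $\eps$ is small.\qed

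\section{Auxiliary results on hyperbolic attractors}\label{a:aux}

\subsection{Classical facts}
Fix a small trapping neighbourhood of $\Lambda_{T_0}$ and a narrow unstable cone field on it which is strictly invariant under all $T\in\cT$. Let $\bD$ be the unit ball in $\R^{d_u}$. An \emph{admissible disc} is a uniformly bi-Lipschitz $C^r$ embedding $\gamma$ of $\bD$ into this neighbourhood, tangent to the cones. A pair $(\gamma,\rho)$ is \emph{standard} if, in addition, $\|\gamma\|_{C^r}+\|\rho\|_{C^{r-1}}\lesssim1$ and $\rho\ge0$ is supported in $\frac12\bD$. A measure is \emph{standard} if it equals $\int\gamma_*(\rho\,dt)\,d\pi(\gamma,\rho)$ for a measure $\pi$ of bounded mass on standard pairs.

For the following facts see \cite{Bow,KH}, and \cite{BL,Dol} for the coupling lemma, which gives (H2). Their constants, including $\theta\in(0,1)$, depend only on the cones, the $C^r$ bounds and a topological mixing time. They are therefore uniform on $\cT$.
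\begin{enumerate}
\item[(H1)] The measure $\mu_T$ is standard, with discs contained in unstable manifolds and $\int\gamma_*(dt)\,d\pi\lesssim\mu_T$. The image of a standard measure under $T^i$ is standard, uniformly in $i$; its pairs are obtained by cutting the discs $T^i\gamma$ with a partition of unity.
\item[(H2)] For every standard pair and every Lipschitz function $F$ on $\cX^{\mathbb N}$,
\[
\Big|\int F(T^i\gamma,T^{i+1}\gamma,\dots)\rho\,dt-\int\rho\,dt\int F(x,Tx,\dots)\,d\mu_T(x)\Big|\lesssim\theta^i\|F\|_{\rm Lip}.
\]
\item[(H3)] Local stable and unstable manifolds are uniformly as smooth as $T$, and $E^u$ is H\"older continuous. The stable holonomy $t\mapsto t'$ between nearby admissible discs $\gamma,\gamma'$ is absolutely continuous, with Jacobian $\lim_i\operatorname{Jac}(T^i\gamma)(t)/\operatorname{Jac}(T^i\gamma')(t')$.
\item[(H4)] If $|T^lx-x|\le t$ and $t$ is small, there is $y=T^ly\in\Lambda_T$ with $|T^ix-T^iy|\lesssim t$ for $0\le i\le l$. Moreover, $\sum_{y=T^ly}|\det DT^l|_{E^u(y)}|^{-1}\lesssim1$, uniformly in $l$.
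\end{enumerate}

\subsection{Decoupling and returns}
\begin{lem}\label{l:dec}
Let $x_0$ have a standard law and let $F$ be Lipschitz on $\cX^{i+2}$. Then
\[
\Big|\bE F(x_0,\dots,x_i,x_{i+j})-\bE\int F(x_0,\dots,x_i,y)\,d\mu_T(y)\Big|\lesssim\theta^{j/2}\|F\|_{\rm Lip}.
\]
\end{lem}
\begin{proof}
Cut the discs at time $i+\lfloor j/2\rfloor$ as in (H1). On each piece, $x_0,\dots,x_i$ vary by $O(\theta^{j/2})$. Freeze these variables and apply (H2) to the piece.
\end{proof}

\begin{lem}\label{l:ret}
Let $l\ge1$, let $t$ be small, and put $\Omega=\{x:|T^lx-x|\le t\}$. Every standard measure gives $\Omega$ mass $O(t^{d_u})$. For every Borel set $B$, $\mu_T(\Omega\cap B)\lesssim\sup_{x\in B}\mu_T(B(x,At))$.
\end{lem}
\begin{proof}
By (H4), $\Omega$ is covered by the sets $\{x:|T^ix-T^iy|\le At,\ 0\le i\le l\}$ with $T^ly=y$. The map $T^l$ sends the intersection of such a set with a standard disc into one disc of radius $O(t)$. By bounded distortion, the intersection has volume $O(t^{d_u})/|\det DT^l|_{E^u(y)}|$. If it meets the support of $\rho$, then the disc has volume at least $ct^{d_u}$ in $B(y,2At)$. Now integrate over the discs, use (H1), and sum over $y$.
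\end{proof}

\subsection{Mollification and response}
\begin{lem}\label{l:hol}
Let $T\in\cT$, and let $\gamma_z$ be a jointly $C^r$ family of admissible discs with $|\partial_z\gamma_z|\lesssim1$. For small $z$, there are maps $t\mapsto t_z$ with $|t_z-t|\lesssim|z|$ and Jacobians $J_z$ such that for all $i\ge0$, bounded $f$, and $\rho$ supported in $\frac12\bD$,
\begin{equation}\label{e:hol}
\int f(T^i\gamma_z(t))\rho(t)\,dt=\int f(T^i\gamma_z(t_z))\,\rho(t_z)J_z(t)\,dt .
\end{equation}
The $z$-derivatives of $t_z$, $T^i\gamma_z(t_z)$ and $J_z(t)$ up to order $r-1$ are bounded, independently of $i$, by a polynomial in the $C^r$ norm of the family. These three quantities depend only on the restrictions of $\gamma_0$ and $\gamma_z$ to $B(t,A|z|)$. If the $C^r$ norm is $O(1)$ and $Y=\partial_z\gamma_z|_{z=0}$, then at $z=0$,
\[
|\partial_zt_z|+|\partial_zT^i\gamma_z(t_z)|\lesssim|Y(t)|,\qquad|\partial_zJ_z(t)|\lesssim|Y(t)|+|DY(t)|.
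\]
\end{lem}
\begin{proof}
Define $t_z$ by $\gamma_z(t_z)\in W^s_{\rm loc}(\gamma_0(t))$. Then \eqref{e:hol} is the change of variables from (H3). For fixed $t$ only one stable manifold is involved, so the implicit function theorem gives the claims on $t_z$.

Let $P_i(z)$ be the tangent plane of $T^i\gamma_z$ at $t_z$, together with its base point. Let $\mathcal J(P)$ be the logarithm of the Jacobian of $DT$ on $P$. By (H3),
\[
\log J_z(t)=\log\frac{\operatorname{Jac}\gamma_0(t)}{\operatorname{Jac}\gamma_z(t_z)}+\sum_{i\ge0}\big[\mathcal J(P_i(0))-\mathcal J(P_i(z))\big].
\]
The function $\mathcal J$ and the map $P_i\mapsto P_{i+1}$ are uniformly $C^{r-1}$. Restrict this map to planes in the unstable cones over the stable manifolds of the points $T^i\gamma_0(t)$. Its derivative is then block triangular, and products of the diagonal blocks contract exponentially. Hence so do products of the full derivatives.

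Differentiate the recursion $j\le r-1$ times in $z$. The $j$-th derivative obeys the linearized recursion, forced by products of at least two lower derivatives. By induction on $j$, it decays exponentially in $i$, with a constant that is polynomial in the derivatives of $P_0$. We may therefore differentiate the series term by term. The last claim follows from $|\partial_zP_0|\lesssim|Y|+|DY|$ and contraction along the stable manifold.
\end{proof}

\begin{lem}\label{l:smooth}
Let $u=\sum_{i<n}f\circ T^i$ with $T\in\cT$ and $\|f\|_{C^r}\preceq1$. For admissible discs $\gamma,\gamma'$ of $C^r$ norm $\preceq1$ and a density $\rho$ as in a standard pair,
\[
\int\big[(u-u_\delta)\circ\gamma-(u-u_\delta)\circ\gamma'\big]\rho\,dt\preceq\delta^{r-1}\operatorname{vol}\{t:\gamma\not\equiv\gamma'\text{ on }B(t,A\delta)\}.
\]
If $\varphi$ is a bump function at scale $\delta$ centred at $x$ and $\eta\le\delta$, then $\mu_T((u-u_\eta)\varphi)\preceq(\eta/\delta)\,\mu_T(B(x,A\delta))$.
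\end{lem}
\begin{proof}
For $\delta\ge c$ the first claim is trivial, since $|u|\preceq1$. Otherwise, apply \eqref{e:hol} to the families $\gamma+z$ and $\gamma'+z$, with $|z|\lesssim\delta$. The integrands on the right have $C^{r-1}$ norm $\preceq1$ in $z$. By the moment conditions, each differs at $z=0$ from its mollification by $\wt O(\delta^{r-1})$. The two integrands coincide outside the stated set. Summing over $i<n$ proves the first claim.

For the second claim, apply \eqref{e:hol} with the density $(\varphi\circ\gamma)\rho$. The integrand has $z$-derivative $\wt O(1/\delta)$ and vanishes unless $\gamma(t)\in B(x,A\delta)$. Now use (H1).
\end{proof}

\begin{lem}\label{l:resp}
Let $T,T'\in\cT$, $Y=T-T'$ and $F\in C^1(\cX)$. The following bounds hold up to an additive error $O(\theta^n\|F\|_{C^1})$.
\begin{enumerate}
\item[\rm(a)] $|\mu_T(F)-\mu_{T'}(F)|\lesssim n\|DF\|_\infty\,\mu_{T'}(|Y|)+n\|F\|_\infty\,\mu_{T'}(|Y|+|DY|)$.
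\item[\rm(b)] If $F>0$, $|DF|\lesssim F/t$ and $n(\|Y\|_\infty/t+\|Y\|_{C^1})\le1$, then $\mu_T(F)\lesssim\mu_{T'}(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $z\in[0,1]$ let $G_i(z)=\mu_{T'}(F\circ T^i\circ(T'+zY))$. By invariance, $G_0(0)=\mu_{T'}(F)$ and $G_i(1)=G_{i+1}(0)$. By (H2), $G_n(0)=\mu_T(F)+O(\theta^n\|F\|_{C^1})$. Since $\cT$ is convex, Lemma~\ref{l:hol} applies at every $z$. Together with (H1) it gives, for $T_{i,z}=T^i\circ(T'+zY)$,
\[
|G_i'(z)|\lesssim\mu_{T'}\big((|DF|\circ T_{i,z})\,|Y|+(|F|\circ T_{i,z})\,(|Y|+|DY|)\big).
\]
Summing over $i<n$ proves (a). Under the assumptions of (b), we obtain $|G_i'|\lesssim G_i/n$, and Gronwall's inequality gives $G_n(0)\lesssim G_0(0)$.
\end{proof}

\end{document}
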